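\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\flag}{flag}
\DeclareMathOperator{\vertices}{vert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{span}

\begin{document}

\title{A Short Proof of the Flag Formula\\ for Weighted Floating Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Besau, Sch\"utt and Werner expressed the asymptotic weighted volume between a
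polytope and its weighted floating body as a sum over complete flags. We give a
short, self-contained proof of their theorem. It consists of a pointwise estimate
for minimal caps and one change of variables. The unweighted formula of Sch\"utt
is obtained as a special case.
\end{abstract}

Removing from a convex body $K\subset\R^n$ every cap of volume at most $\delta$
leaves its \emph{convex floating body} $K_\delta$ \cite{BL,SW}. For smooth bodies
the loss of volume is governed by the affine surface area \cite{SW}. For a
polytope $P$ it is governed by combinatorics. B\'ar\'any and Larman \cite{BL}
found its order of magnitude, and Sch\"utt \cite{S} proved that
\begin{equation}\label{eq:schuett}
  \lim_{\delta\to0^+}
  \frac{\vol_n(P)-\vol_n(P_\delta)}{\delta\left(\ln\frac1\delta\right)^{n-1}}
  =\frac{|\flag(P)|}{n!\,n^{n-1}},
\end{equation}
where $\flag(P)$ is the set of complete flags of $P$.

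Besau, Sch\"utt and Werner \cite{BSW} extended \eqref{eq:schuett} to continuous
weights. Their proof starts from volume estimates for unions of caps of a simplex
\cite[Lem.~1.3 and 1.4]{S}. It then covers differences of flag simplices by
wedges, derives a concentration theorem, compares $P$ with inscribed and
circumscribed simplices, and symmetrizes the weights.

\medskip
In this note we replace these steps, including the estimates from \cite{S}, by a
direct argument. A simplex of the barycentric subdivision of $P$ is, in suitable
affine coordinates, the set $\{1\ge x_1\ge\dots\ge x_n\ge0\}$. If
$1\gg x_1\gg\dots\gg x_n$ and we rescale the axes so that $x$ becomes
$(1,\dots,1)$, then $P$ looks like the positive orthant, whether or not $P$ is
simple. Hence the smallest cap through $x$ has volume close to
$\frac{n^n}{n!}x_1\cdots x_n$. A substitution whose Jacobian is exactly
$\delta(\ln\frac1\delta)^{n-1}$ turns this into the theorem by dominated
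convergence.

Several ingredients have appeared before. Flag simplices are the main tool of
\cite{BSW}, and Vernicos and Walsh \cite{VW} use them to compute volume growth in
Hilbert geometries. B\'ar\'any and Buchta \cite{BB} already studied random
polytopes flag by flag, using adapted coordinates and Macbeath regions. The
minimal cap function and its lower bound by a centrally symmetric subset are
classical \cite{M,BL}; see \cite{BT} for the weighted function. The minimal caps
of an orthant are also well known. Our substitution is a rescaled variant of the
logarithmic transform that Calka and Yukich \cite{CY} use at a vertex of a simple
polytope, and which they trace to Baryshnikov. What we add is the observation that
a limit without any rate, together with a crude lower bound
(Proposition~\ref{prop:cap}), suffices for all polytopes and all weights at once.

\section{Statement of the Main Results}

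Throughout, $P\subset\R^n$ is a convex polytope with interior points, and
$\Phi,\Psi$ are the measures on $P$ with densities $\phi,\psi$. The
\emph{weighted floating body} \cite{W} is
\begin{equation}\label{eq:def}
  P_\delta^\phi=\bigcap\bigl\{H^-:\Phi(P\cap H^+)\le\delta\bigr\},
\end{equation}
where $H^+$ and $H^-$ are the two closed half-spaces bounded by a hyperplane $H$.
Taking supporting hyperplanes shows that $P_\delta^\phi\subset P$. We write
$\flag_v(P)$ for the set of complete flags that begin with the vertex $v$.

\begin{theorem}[{\cite[Thm.~1.1]{BSW}}]\label{thm:main}
For all continuous $\phi,\psi:P\to(0,\infty)$,
\[
  \lim_{\delta\to0^+}
  \frac{\Psi(P)-\Psi(P_\delta^\phi)}{\delta\left(\ln\frac1\delta\right)^{n-1}}
  =\sum_{v\in\vertices P}\frac{\psi(v)}{\phi(v)}\,
   \frac{|\flag_v(P)|}{n!\,n^{n-1}}.
\]
\end{theorem}

Section~2 sets up coordinates, Section~3 estimates minimal caps, and Section~4
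completes the proof. Only textbook facts about polytopes and integration are used.

For $\psi=\phi$ the limit does not depend on the weight, and
$\psi=\phi\equiv1$ gives \eqref{eq:schuett}. In Section~5 we recall how this
leads to the following result.

\begin{corollary}[{\cite[Thms.~1.3 and 1.4]{BSW}}]\label{cor:curved}
Formula \eqref{eq:schuett} holds for $n$-dimensional convex polytopes in an open
hemisphere of $\mathbb S^n$, and for compact ones in $\mathbb H^n$, with volume
and half-spaces taken in the respective geometry.
\end{corollary}

\section{Convex Polytopes and Flag Simplices}

\subsection{Flags and the barycentric subdivision}

A \emph{complete flag} of $P$ is a chain $\mathbf F=(F_0,\dots,F_{n-1})$ of faces
$F_0\subset\dots\subset F_{n-1}$ with $\dim F_i=i$. Put $F_n=P$ and let $b_i$ be
the centroid of $F_i$. It lies in the relative interior of $F_i$, so
$b_i\notin\aff F_{i-1}$ for $i\ge1$. Thus $b_0,\dots,b_i$ is an affine basis of
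$\aff F_i$.

The \emph{flag simplices} $S(\mathbf F)=\conv\{b_0,\dots,b_n\}$ form the
barycentric subdivision of $P$: they cover $P$ and have disjoint interiors. This
standard fact follows by induction on $n$, on cutting $P$ into the pyramids with
apex $b_n$ over its facets.

\subsection{Flag simplices in standard position}

\begin{definition}[standard position]
The pair $(P,\mathbf F)$ is in \emph{standard position} if $b_0=0$ and
$b_i=e_1+\dots+e_i$ for $i=1,\dots,n$, where $e_1,\dots,e_n$ is the standard
basis.
\end{definition}

Every pair can be put in standard position by an affine bijection. Then
$\aff F_i=\lin\{e_1,\dots,e_i\}$ and
\[
  S:=S(\mathbf F)=\{x\in\R^n:1\ge x_1\ge\dots\ge x_n\ge0\}.
\]
We need two facts about $P$: it contains a box around each point of $S$, and it
lies in a simplicial cone adapted to the flag. Let $D_y$ denote the diagonal
matrix with diagonal $y\in\R^n$.

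\begin{lemma}\label{lem:box}
Let $(P,\mathbf F)$ be in standard position.
\begin{enumerate}
\item[i)] There is $r>0$ such that
  $\prod_{i=1}^n[(1-r)x_i,(1+r)x_i]\subset P$ for all $x\in S$.
\item[ii)] There are linear functions $\ell_1,\dots,\ell_n$, nonnegative on $P$,
  of the form $\ell_i(x)=x_i+\sum_{j>i}\lambda_{ij}x_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Diagonal matrices map $\aff F_i$ into itself, and $b_i$ is relatively interior
to $F_i$. So there is $r>0$ such that $D_yb_i\in F_i$ for all $i$ and all
$y\in[1-r,1+r]^n$. By convexity, $D_yS\subset P$ for these $y$.

ii) The proper face $F_{i-1}$ contains $0$. Hence there is a linear function
$\ell_i$, nonnegative on $P$, with $P\cap\ker\ell_i=F_{i-1}$. It vanishes at
$e_1,\dots,e_{i-1}$, so $\ell_i(e_i)=\ell_i(b_i)>0$. Divide $\ell_i$ by this
number.
\end{proof}

\section{Results for Minimal Caps}

For a unit vector $a$ and $t\in\R$ let $V(a,t)=\Phi(\{z\in P:a\cdot z\le t\})$.
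This function is nondecreasing in $t$, and it is continuous because hyperplanes
are null sets. The \emph{minimal cap measure} of $x\in P$ is
\[
  m(x)=\min_{\|a\|=1}V(a,a\cdot x).
\]
By \eqref{eq:def}, $x\notin P_\delta^\phi$ if and only if $V(a,t)\le\delta$ for
some $a$ and some $t>a\cdot x$. Therefore
\begin{equation}\label{eq:level}
  \{x\in P:m(x)<\delta\}\subset P\setminus P_\delta^\phi
  \subset\{x\in P:m(x)\le\delta\}.
\end{equation}

For $x\in(0,\infty)^n$ we put $x_0=1$ and
\[
  p(x)=x_1\cdots x_n,\qquad \rho(x)=\max_{1\le i\le n}\frac{x_i}{x_{i-1}}.
\]
Such an $x$ lies in $S$ if and only if $\rho(x)\le1$. In that case
$x_j/x_i\le\rho(x)$ for $0\le i<j\le n$. In particular, $\rho(x)\to0$ implies
$x\to0$. Note also that $\rho(D_xy)\le\rho(x)\rho(y)$.

\begin{proposition}[Minimal Caps]\label{prop:cap}
Let $(P,\mathbf F)$ be in standard position.
\begin{enumerate}
\item[i)] There is $c>0$ such that $m(x)\ge c\,p(x)$ for all
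  $x\in S\cap(0,\infty)^n$.
\item[ii)] As $\rho(x)\to0$, the quotient $m(x)/p(x)$ tends to
  $\kappa:=\frac{n^n}{n!}\,\phi(0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) Every hyperplane through $x$ bisects the box in Lemma~\ref{lem:box}~i), since
the box is symmetric about $x$. So $c=\frac12(2r)^n\inf_P\phi$ will do.

\smallskip
ii) \emph{Upper bound.} As $\rho(x)\to0$, the functions of
Lemma~\ref{lem:box}~ii) satisfy $\ell_i(x)/x_i\to1$. In particular we may assume
$\ell_i(x)>0$. The linear map $(\ell_1,\dots,\ell_n)$ has determinant $1$, so the
simplex
\[
  T_x=\Bigl\{z\in\R^n:\ \ell_1(z),\dots,\ell_n(z)\ge0,\quad
      \sum_{i=1}^n\frac{\ell_i(z)}{\ell_i(x)}\le n\Bigr\}
\]
has volume $\frac{n^n}{n!}\prod_i\ell_i(x)$ and shrinks to the origin. The first
$n$ inequalities hold on all of $P$, and the last is an equality at $z=x$. Thus
$P\cap T_x$ is a cap cut off by a hyperplane through $x$, and
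\[
  m(x)\le\vol_n(T_x)\sup_{P\cap T_x}\phi=(\kappa+o(1))\,p(x).
\]

\emph{Lower bound.} Take a sequence $x^k$ with $\rho(x^k)\to0$ along which $m/p$
tends to its lower limit, and choose a minimal cap for each $x^k$. The
substitution $z=D_{x^k}y$ has Jacobian $p(x^k)$, and $z=x^k$ corresponds to
$y=\one:=(1,\dots,1)$. Hence there are unit vectors $a^k$ with
\[
  \frac{m(x^k)}{p(x^k)}=\int_{C_k}\phi(D_{x^k}y)\dd y,\qquad
  C_k=\{y:D_{x^k}y\in P,\ a^k\cdot y\le a^k\cdot\one\}.
\]
Passing to a subsequence, we may assume that $a^k\to a$. Let
\[
  C=\{y\in(0,\infty)^n:a\cdot y<a\cdot\one\}.
\]
For fixed $y\in C$ we have $\rho(D_{x^k}y)\le\rho(x^k)\rho(y)\to0$, so $D_{x^k}y$
eventually lies in $S\subset P$ and tends to $0$. Thus $y\in C_k$ for large $k$,
and Fatou's lemma gives
\[
  \lim_{k\to\infty}\frac{m(x^k)}{p(x^k)}\ge\phi(0)\vol_n(C).
\]
It remains to show that $\vol_n(C)\ge n^n/n!$. The set $C$ is open and contains
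$\one-\varepsilon a$ for small $\varepsilon>0$. If some $a_i\le0$, then
$C+te_i\subset C$ for all $t>0$, so $C$ has infinite volume. Otherwise $C$ is an
open simplex, and by the inequality of arithmetic and geometric means
\[
  \vol_n(C)=\frac{(a_1+\dots+a_n)^n}{n!\,a_1\cdots a_n}\ge\frac{n^n}{n!}.
  \qedhere
\]
\end{proof}

\section{Proof of the Main Theorem \ref{thm:main}}

We first compute the contribution of a single flag
(cf.\ \cite[Prop.~4.2]{BSW}).

\begin{proposition}[Contribution of a Flag]\label{prop:flag}
If $\mathbf F\in\flag_v(P)$, then
\[
  \lim_{\delta\to0^+}
  \frac{\Psi\bigl(S(\mathbf F)\setminus P_\delta^\phi\bigr)}
       {\delta\left(\ln\frac1\delta\right)^{n-1}}
  =\frac{\psi(v)}{\phi(v)}\,\frac1{n!\,n^{n-1}}.
\]
\end{proposition}

\begin{proof}
Apply an affine bijection to $P$ and replace $\Phi,\Psi$ by their image measures.
The left-hand side does not change. Both densities are divided by the same
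Jacobian, so the right-hand side does not change either. We may therefore assume
that $(P,\mathbf F)$ is in standard position, with $v=0$.

Let $L=\ln\frac1\delta$ and assume $L\ge1$. For $s\in\R^{n-1}$ put $s_0=0$ and
$s_n=1-s_1-\dots-s_{n-1}$. (For $n=1$, the space $\R^0$ is a point of measure
$1$.) We substitute
\[
  x=x_\delta(s,u)
   =\bigl(\delta^{s_1},\dots,\delta^{s_{n-1}},u\,\delta^{s_n}\bigr),
  \qquad (s,u)\in\R^{n-1}\times(0,\infty).
\]
This is a diffeomorphism onto $(0,\infty)^n$, and $p(x)=u\delta$. Its Jacobian
matrix is triangular with diagonal
$-L\delta^{s_1},\dots,-L\delta^{s_{n-1}},\delta^{s_n}$, so its determinant has
absolute value $\delta L^{n-1}$. Hence
\begin{equation}\label{eq:integral}
  \frac{\Psi(S\setminus P_\delta^\phi)}{\delta L^{n-1}}
  =\int_0^\infty\!\!\int_{\R^{n-1}}g_\delta(s,u)\dd s\dd u,
\end{equation}
where $g_\delta(s,u)=\psi(x)$ if $x\in S\setminus P_\delta^\phi$, and
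$g_\delta(s,u)=0$ otherwise.

\smallskip
\emph{Domination.} Suppose $x\in S\setminus P_\delta^\phi$. Then
$cu\delta\le m(x)\le\delta$ by Proposition~\ref{prop:cap}~i) and
\eqref{eq:level}. Also $u\delta=p(x)\le x_i\le1$ for each $i$. Since $L\ge1$,
these inequalities give
\[
  0<u\le1/c,\qquad 0\le s_i\le1+|\ln u|\quad(i=1,\dots,n-1).
\]
This region does not depend on $\delta$, and its volume
$\int_0^{1/c}(1+|\ln u|)^{n-1}\dd u$ is finite. Its indicator function,
multiplied by $\sup_P\psi$, dominates $g_\delta$.

\smallskip
\emph{Pointwise limit.} Fix $(s,u)$. Discarding a null set, we may assume that
$u\ne1/\kappa$ and that $s_i\ne s_{i-1}$ for $i=1,\dots,n$. The ratio
$x_i/x_{i-1}$ equals $\delta^{s_i-s_{i-1}}$, multiplied by $u$ if $i=n$. So if
$s_i<s_{i-1}$ for some $i$, then $x\notin S$ for small $\delta$, and
$g_\delta(s,u)\to0$. Otherwise $s$ belongs to
\[
  \Sigma=\{s\in\R^{n-1}:0<s_1<\dots<s_n\},
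\]
and $\rho(x)\to0$. Then $x\in S$ for small $\delta$, $\psi(x)\to\psi(0)$, and
Proposition~\ref{prop:cap}~ii) gives
\[
  \frac{m(x)}{\delta}=u\,\frac{m(x)}{p(x)}\longrightarrow\kappa u.
\]
By \eqref{eq:level}, $g_\delta(s,u)$ tends to $\psi(0)$ if $u<1/\kappa$, and to
$0$ if $u>1/\kappa$.

\smallskip
By dominated convergence, \eqref{eq:integral} tends to
$\psi(0)\vol_{n-1}(\Sigma)/\kappa$. The simplex
$\{s\in\R^{n-1}:s_1,\dots,s_n>0\}$ has volume $1/(n-1)!$. Permutations of
$s_1,\dots,s_n$ map it affinely onto itself and so preserve volume. Thus each of
the $n!$ orderings occupies the same volume, and the limit is
\[
  \psi(0)\cdot\frac1{n!\,(n-1)!}\cdot\frac{n!}{n^n\phi(0)}
  =\frac{\psi(0)}{\phi(0)}\,\frac1{n!\,n^{n-1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The flag simplices cover $P$ and overlap only in null sets, so
\[
  \Psi(P)-\Psi(P_\delta^\phi)
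  =\sum_{v\in\vertices P}\ \sum_{\mathbf F\in\flag_v(P)}
   \Psi\bigl(S(\mathbf F)\setminus P_\delta^\phi\bigr).
\]
Apply Proposition~\ref{prop:flag} to each term.
\end{proof}

\begin{remark}[Discontinuous weights]
Continuity of the weights was used only at the vertices. The same proof gives
Theorem~\ref{thm:main} for Borel functions $\phi,\psi$ that are continuous at the
vertices of $P$, provided $\phi$ is integrable with $\inf_P\phi>0$ and $\psi$ is
bounded and nonnegative.
\end{remark}

\section{Applications}

The passage to curved spaces is that of \cite[Sec.~5]{BSW}.

\begin{proof}[Proof of Corollary \ref{cor:curved}]
Use the gnomonic projection of the open hemisphere onto $\R^n$, or the projective
model of $\mathbb H^n$ in the open unit ball. In both charts the polytope becomes
a Euclidean polytope and its caps become Euclidean caps. The volume has density
$(1+\|x\|^2)^{-(n+1)/2}$ in the first chart and $(1-\|x\|^2)^{-(n+1)/2}$ in the
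second. This density is positive and continuous on the polytope, so
Theorem~\ref{thm:main} applies with $\phi$ and $\psi$ both equal to it.
\end{proof}

\end{document}
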